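\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{theoremBprime}{Theorem B$'$}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[B\"ar's bound for the total geodesic curvature]{An elementary proof of B\"ar's bound for the total geodesic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ar proved a sharp upper bound for the total geodesic curvature of the boundary of a compact surface, depending only on the boundary length and a lower Gauss curvature bound.
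This is the two-dimensional case of Gromov's mean-of-the-mean-curvature conjecture.
His proof combines a nonlinear Dirichlet problem with two isoperimetric inequalities.
We derive the full result from the theorems of Stokes and Gauss-Bonnet and one scalar ordinary differential equation.

We also give a shorter construction of his counterexamples in dimensions $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the scalar curvature of a compact manifold limits how convex its boundary can be.
Gromov proposed an integral form of this principle.

\begin{conjecture}[Gromov {\cite[p.~232]{G}}]
Among the compact connected Riemannian manifolds $X$ with a given Riemannian boundary and with $\scal_X\ge\sigma$ for a given $\sigma\in\R$, the total mean curvature $\int_{\partial X}H$ is bounded from above.
\end{conjecture}

We take $H$ to be the sum of the principal curvatures, with the sign which makes it positive for Euclidean balls.
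On a surface $(X,g)$, it is the geodesic curvature $\kappa_g$ of the boundary, and the scalar curvature equals $2K_g$, where $K_g$ is the Gauss curvature.

The model for such bounds is the theorem of Shi and Tam \cite{ST}, which assumes $H>0$.
B\"ar \cite{BaerSpin} and Frenck, Hanke, and Hirsch \cite{FHH} obtained bounds for all spin manifolds, with constants which also involve a lower bound for $H$.
In \cite{Baer}, B\"ar showed that the conjecture holds as stated in dimension $2$ and fails in all higher dimensions.
The purpose of this note is to give simpler proofs of these results.
The main one is the following.

\begin{theorem}[B\"ar \cite{Baer}]\label{thm.2d}
Let $c\ge0$ and let $(X,g)$ be a compact connected surface with $K_g\ge-c^2$ whose boundary has length $L$.
Then
\begin{equation}\label{eq.main}
\int_{\partial X}\kappa_g\le
\begin{cases}
\sqrt{4\pi^2+c^2L^2}&\text{if $X$ is a disk,}\\
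cL&\text{if $X$ is not a disk.}
\end{cases}
\end{equation}
\end{theorem}

Neither orientability nor connectedness of the boundary is assumed, and examples in \cite{Baer} show that both bounds are optimal.
For disks with $\kappa_g>0$, the inequality goes back to He, Wu, and Xie \cite{HWX}, who use a parabolic equation and the hyperbolic mass.
B\"ar solves a semilinear elliptic equation to make the curvature constant and then quotes two isoperimetric inequalities from \cite[Theorems~2.2.1 and~2.3.1]{BZ}.
A classical approach to inequalities of this kind is the method of inner parallel curves of Fiala \cite{Fiala} and Hartman \cite{Hartman}, which requires an analysis of the cut locus.

The proof given here uses no partial differential equation, no isoperimetric inequality, and no distance function.
Its idea is to transport a unit vector around the boundary by a rule which is path independent in the plane of curvature $-c^2$.
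If $K_g\ge-c^2$, then the holonomy of this transport around a disk has a sign.
This bounds $-\int_XK_g$ by a boundary integral, and the best choice of the initial vector gives the disk estimate.
Any other surface is cut open to a disk.
This yields the bound $2\pi+cL$, and the term $2\pi$ is removed by passing to finite coverings.

Each of these devices has a history.
The transport is described by the equation of the bicycle, or Prytz planimeter.
See Foote \cite{Foote} and Foote, Levi, and Tabachnikov \cite{FLT} for its relation to hyperbolic geometry and isoperimetry, and Howe, Pancia, and Zakharevich \cite{HPZ} for surfaces of constant curvature.
The sign of the holonomy is an instance of a principle for confoliations due to Eliashberg and Thurston \cite[Chapter~1]{ET}.
The cutting argument is modeled on the Milnor-Wood inequality \cite{Milnor,Wood} and its contact version \cite{Giroux}.
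The use of the Cauchy-Schwarz inequality in Lemma~\ref{lem.curve} follows Schmidt's proof of the isoperimetric inequality \cite{Schmidt}.
We use no result from these works; what we need is proved below.
\medskip

We turn to B\"ar's counterexamples in higher dimensions.

\begin{theorem}[B\"ar \cite{Baer}]\label{thm.highdim}
In every dimension $n\ge3$, some compact connected spin manifold $X$ with nonempty smooth boundary carries metrics $g_a$, $a>0$, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{i1} $\scal_{g_a}\equiv0$,
\item\label{i2} all $g_a$ induce the same metric on $\partial X$,
\item\label{i3} $\lim_{a\to0}\int_{\partial X}H_{g_a}=\infty$,
\item\label{i4} $\lim_{a\to0}\min_{\partial X}H_{g_a}=-\infty$.
\end{enumerate}
For $n\ge5$, any given constant $C\in\R$ may take the place of $0$ in \ref{i1}.
\end{theorem}

The boundary can be made connected if the scalar curvature is only required to be bounded.

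\begin{theoremBprime}
In every dimension $n\ge3$, some compact connected spin manifold with nonempty connected smooth boundary carries metrics $\hat g_a$, $a>0$, which satisfy $1\le\scal_{\hat g_a}\le3$ and have properties \ref{i2}--\ref{i4}.
\end{theoremBprime}

This contains the corresponding theorem of \cite{Baer}, where the positive lower bound is obtained for $n\ge5$.
We keep B\"ar's ansatz for the metric, but a quotient by an involution replaces his handle attachment and the estimates that come with it.
By a longer perturbation argument, Wang \cite{Wang} has since constructed scalar-flat metrics satisfying \ref{i2} and \ref{i3} on every compact connected manifold of dimension $n\ge3$ with nonempty boundary, for every boundary metric.

\section{Proof of Theorem~\ref{thm.2d}}

We may assume $\partial X\neq\emptyset$, and we write $K=K_g$.
Until the last paragraph of this section, all surfaces are oriented and $J$ denotes rotation by $+\pi/2$ in the tangent planes.

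We call a continuous unit vector field $N$ along a piecewise smooth curve $\gamma$ \emph{$c$-parallel} if, on each smooth piece,
\begin{equation}\label{eq.transport}
\nabla_{\dot\gamma}N=c\,\langle\dot\gamma,JN\rangle\,JN .
\end{equation}
The model is the gradient of a Busemann function in the plane of curvature $-c^2$.
For the angle between $N$ and a parallel field, \eqref{eq.transport} is a scalar ordinary differential equation with bounded right-hand side.
Hence every initial unit vector extends uniquely to a $c$-parallel field, which depends smoothly on parameters.
Along a closed curve, $N$ is not required to close up.
We put
\[
I(\gamma,N):=c\int\langle\dot\gamma(s),JN(s)\rangle\,ds\;\le\; c\,\Length(\gamma).
\]
Condition \eqref{eq.transport} is invariant under all reparametrizations.
The integral $I$ is additive under subdivision of $\gamma$ and changes sign when $\gamma$ is reversed.

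\subsection*{Step 1: Transport around a disk}

\begin{lemma}\label{lem.disk}
Let $D\subset\R^2$ be a closed round disk or a convex polygon, equipped with a Riemannian metric with $K\ge-c^2$.
Let $\gamma\colon[0,\ell]\to\partial D$ run once around the boundary in the positive direction.
Then every $c$-parallel field $N$ along $\gamma$ satisfies
\[
-\int_DK\le I(\gamma,N).
\]
\end{lemma}

\begin{proof}
Translate $D$ so that $\gamma(0)=\gamma(\ell)=0$, and put $F(r,s):=r\gamma(s)$ on the rectangle $R=[0,1]\times[0,\ell]$.
By convexity, $F$ covers the interior of $D$ exactly once, and the area form pulls back to $j\,dr\wedge ds$ with $j\ge0$.
Extend $N$ to a field along $F$ which is $c$-parallel along each loop $F(r,\cdot)$ and has the same initial vector $N(0)$ for all $r$.
The $1$-forms
\[
\alpha:=\langle dF,N\rangle,\qquad \beta:=\langle dF,JN\rangle,\qquad \omega:=\langle\nabla N,JN\rangle
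\]
on $R$ satisfy $\alpha\wedge\beta=j\,dr\wedge ds$ and the structure equations
\[
d\beta=-\omega\wedge\alpha,\qquad d\omega=-K\,\alpha\wedge\beta .
\]
Equation \eqref{eq.transport} says that $\omega-c\beta=b\,dr$ for a function $b$.
Differentiating, we get
\[
db\wedge dr=-K\,\alpha\wedge\beta+c\,\omega\wedge\alpha=-(K+c^2)\,\alpha\wedge\beta+c\,b\,dr\wedge\alpha ,
\]
that is,
\[
\partial_sb+c\,\alpha(\partial_s)\,b=(K+c^2)\,j\ge0 .
\]
Both $F$ and $N$ are constant on the sides $s=0$ and $r=0$ of $R$.
In particular $b(r,0)=0$, and the linear differential inequality gives $b\ge0$ on $R$.

Now apply Stokes' theorem to $\omega$.
The sides $s=0$ and $r=0$ contribute nothing.
On the side $r=1$ we have $\omega=c\beta$.
On the side $s=\ell$, the map $F$ is constant, so that $\omega=b\,dr$.
Therefore
\[
-\int_DK=\int_Rd\omega=I(\gamma,N)-\int_0^1b(r,\ell)\,dr\le I(\gamma,N).
\]
If $D$ is a polygon, the computation is carried out on the subrectangles which correspond to the smooth pieces of $\gamma$.
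The functions $b$ and $\omega(\partial_r)$ involve only $r$-derivatives and hence are continuous across the common edges, so the argument is unchanged.
\end{proof}

\subsection*{Step 2: Varying the initial vector}

\begin{lemma}\label{lem.curve}
Let $\gamma\colon[0,\ell]\to X$ be a smooth unit speed curve.
\begin{enumerate}[label=(\alph*)]
\item\label{a} Any two $c$-parallel fields along $\gamma$ satisfy $I(\gamma,N_1)-I(\gamma,N_2)\le2\pi$.
\item\label{b} Some $c$-parallel field along $\gamma$ satisfies $I(\gamma,N)\le\sqrt{4\pi^2+c^2\ell^2}-2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\dot\gamma=\cos\theta\,N+\sin\theta\,JN$ and $\kappa=\langle\nabla_{\dot\gamma}\dot\gamma,J\dot\gamma\rangle$.
Since $\kappa=\dot\theta+\langle\nabla_{\dot\gamma}N,JN\rangle$, condition \eqref{eq.transport} becomes the bicycle equation
\[
\dot\theta=\kappa-c\sin\theta .
\]
Let $\theta(s,\phi)$ be the solution with $\theta(0,\phi)=\phi$.
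Our integral is then the smooth $2\pi$-periodic function
\[
I(\phi)=c\int_0^\ell\sin\theta\,ds=\int_0^\ell\kappa\,ds+\phi-\theta(\ell,\phi).
\]
The function $y:=\partial_\phi\theta$ solves $\dot y=-c\,y\cos\theta$ with $y(0)=1$.
Thus $y(s)=\exp\big(-c\int_0^s\cos\theta\big)>0$ and
\[
I'(\phi)=1-y(\ell),\qquad I''(\phi)=-y(\ell)\cdot c\int_0^\ell y\sin\theta\,ds .
\]
Assertion \ref{a} follows because $I$ is $2\pi$-periodic and $I'<1$.

For \ref{b}, fix a minimum point $\phi$ of $I$.
Then $y(\ell)=1=y(0)$ and $c\int_0^\ell y\sin\theta\,ds\le0$.
The function
\[
w:=1-\frac{2y}{\min y+\max y}
\]
has range $[-\lambda,\lambda]$ for some $\lambda\in[0,1)$ and satisfies
\[
w(0)=w(\ell),\qquad \dot w=c\,(1-w)\cos\theta,\qquad I(\phi)\le c\int_0^\ell w\sin\theta\,ds .
\]
By the Cauchy-Schwarz inequality, $w\sin\theta+\sqrt{\lambda^2-w^2}\,|\cos\theta|\le\lambda$.
Since $w(0)=w(\ell)$, the function $w$ crosses the interval $[-\lambda,\lambda]$ at least once in each direction.
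Hence
\[
I(\phi)\le c\lambda\ell-\int_0^\ell\frac{\sqrt{\lambda^2-w^2}}{1-w}\,|\dot w|\,ds
\le c\lambda\ell-2\int_{-\lambda}^{\lambda}\frac{\sqrt{\lambda^2-x^2}}{1-x}\,dx .
\]
The substitution $x=\lambda\cos t$ turns the last integral into
\[
\int_0^\pi\Big(1+\lambda\cos t-\frac{1-\lambda^2}{1-\lambda\cos t}\Big)\,dt=\pi-\pi\sqrt{1-\lambda^2}.
\]
Using Cauchy-Schwarz once more, we obtain
\[
I(\phi)+2\pi\le\lambda\cdot c\ell+\sqrt{1-\lambda^2}\cdot2\pi\le\sqrt{c^2\ell^2+4\pi^2}.\qedhere
\]
\end{proof}

\subsection*{Step 3: Applying Gauss-Bonnet}

Suppose first that $X$ is a disk.
Let $\gamma$ be its boundary curve and choose $N$ as in Lemma~\ref{lem.curve}\ref{b}.
The Gauss-Bonnet theorem and Lemma~\ref{lem.disk} give
\[
\int_{\partial X}\kappa_g=2\pi-\int_XK\le2\pi+I(\gamma,N)\le\sqrt{4\pi^2+c^2L^2}.
\]

Now let $X$ be oriented and not a disk, so that its Euler characteristic is $1-k$ with $k\ge1$.
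By the classification of surfaces, there are $k$ disjoint smooth arcs, transverse to $\partial X$, which cut $X$ into a surface with corners diffeomorphic to a convex $4k$-gon $D$.
Take any $c$-parallel field $N$ along the boundary loop $\gamma$ of $D$, starting at a vertex.
The sides of $D$ which make up $\partial X$ contribute at most $cL$ to $I(\gamma,N)$.
The other sides form $k$ pairs, and the two sides of a pair traverse the same arc $\sigma$ in opposite directions.
Such a pair contributes $I(\sigma,N_1)-I(\sigma,N_2)$ for two $c$-parallel fields $N_1,N_2$ along $\sigma$, which is at most $2\pi$ by Lemma~\ref{lem.curve}\ref{a}.
Thus Lemma~\ref{lem.disk} yields $-\int_XK\le cL+2\pi k$, and therefore
\begin{equation}\label{eq.rough}
\int_{\partial X}\kappa_g=2\pi(1-k)-\int_XK\le2\pi+cL .
\end{equation}
The group $\pi_1(X)$ is free of rank $k\ge1$, so $X$ has a connected $m$-sheeted covering for every $m\ge1$.
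This covering is oriented, is not a disk, and inherits the curvature bound.
For it, \eqref{eq.rough} reads $m\int_{\partial X}\kappa_g\le2\pi+cmL$.
Dividing by $m$ and letting $m\to\infty$ gives $\int_{\partial X}\kappa_g\le cL$.

Finally, if $X$ is not orientable, we pass to its orientation covering.
This surface has nonpositive Euler characteristic and hence is not a disk, and both $\int_{\partial X}\kappa_g$ and $L$ are doubled.
Theorem~\ref{thm.2d} is proved.\qed

\section{Proof of Theorem~\ref{thm.highdim}}

The examples for Theorems~\ref{thm.highdim} and~B$'$ come from a single computation in dimension $3$.
Up to a change of the variable $t$, the metrics below have the form used in \cite{Baer}.

\begin{lemma}\label{lem.band}
Let $(Y,g_Y)$ be a closed surface and let $f\colon Y\to(-1,1)$ be smooth and not identically zero.
On $X=[-1,1]\times Y$ put
\[
g_a:=a^2dt^2+h_t,\qquad h_t:=(1+tf)^{4/3}g_Y .
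\]
Then $\scal_{g_a}(t,\cdot)=\scal_{h_t}$ for all $a>0$, and the family $g_a$ has properties \ref{i2}--\ref{i4}.
\end{lemma}

\begin{proof}
With respect to the unit normal $\nu=a^{-1}\partial_t$, the slices have second fundamental form $A=\frac12\partial_\nu h_t=p\,h_t$, where
\[
p=\frac{2f}{3a(1+tf)},\qquad \partial_\nu p=-\tfrac32p^2 .
\]
The Gauss and Riccati equations give
\[
\scal_{g_a}-\scal_{h_t}=-2\,\partial_\nu(\operatorname{tr}A)-(\operatorname{tr}A)^2-|A|^2=-4\,\partial_\nu p-6p^2=0 .
\]
The boundary metrics $h_{\pm1}$ do not involve $a$, which is \ref{i2}.
At $t=\pm1$, the outward mean curvature is $H_{g_a}=\pm\frac{4f}{3a(1\pm f)}$.
Over a point where $f\ne0$, one of these two values is negative, and \ref{i4} follows.
Moreover,
\[
\int_{\partial X}H_{g_a}=\frac{4}{3a}\int_Yf\cdot\big((1+f)^{1/3}-(1-f)^{1/3}\big)\,d\!\vol_{g_Y}.
\]
The integrand is positive wherever $f\neq0$, which proves \ref{i3}.
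\end{proof}

Let $Y$ be a flat torus and $f\equiv\frac12$.
Then each $h_t$ is flat, and Lemma~\ref{lem.band} gives Theorem~\ref{thm.highdim} for $n=3$.

For larger $n$, we multiply by a fixed closed connected spin manifold $W$ of dimension $n-3$.
This adds $\scal_W$ to the scalar curvature, leaves $H$ unchanged, and multiplies $\int H$ by $\vol(W)$.
So \ref{i2}--\ref{i4} persist, and a flat torus $W$ gives \ref{i1}.
For $n\ge5$, we obtain $\scal_{g_a}\equiv C$ if $W$ is the product of a flat torus of dimension $n-5$ and a closed oriented surface of constant scalar curvature $C$.\qed

\section{Proof of Theorem~B$'$}

Taking products with flat tori as above, we reduce to $n=3$.
In Lemma~\ref{lem.band}, let $Y\subset\R^3$ be the unit sphere and $f(x)=\varepsilon x_3$.
As $\varepsilon\to0$, the metrics $h_t$ converge smoothly to the round metric, uniformly in $t\in[-1,1]$.
We can therefore fix $\varepsilon\in(0,1)$ such that $1\le\scal_{h_t}\le3$ for all $t$.
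By the lemma, $1\le\scal_{g_a}\le3$ for all $a>0$.

Since $f$ is odd, the involution $(t,x)\mapsto(-t,-x)$ of $[-1,1]\times S^2$ is an isometry of every $g_a$.
It has no fixed points, preserves the orientation, and interchanges the two boundary spheres.
The quotient is thus a compact connected $3$-manifold with boundary $S^2$; it is orientable and hence spin.
The induced metrics $\hat g_a$ obey the same scalar curvature bounds.
Their boundary metric is $h_1$, the minimum of the mean curvature is unchanged, and the total mean curvature is halved.
Hence \ref{i2}--\ref{i4} hold for $\hat g_a$.\qed

\end{document}
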